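\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{I}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}
\newcommand{\uI}{\underline{I}}
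\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title{Quenched large deviations for arbitrary \\ random quantum instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Birkhoff sums along repeated quantum measurements in an ergodic environment satisfy the quenched large deviation principle for every initial state, with no irreducibility, positivity or non-degeneracy assumption on the instruments. The only hypothesis is that the logarithms of the one-step exponential moments are integrable. The rate function is a minimum of finitely many Legendre transforms of Lyapunov exponents, and it need not be convex. We deduce a process-level principle and a fluctuation theorem for entropy production.\\

\noindent\emph{Keywords}\quad large deviation principle, quantum instruments, reducible channels, quenched disorder, entropy production\\

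\noindent\emph{MSC2020}\quad 60F10, 37H15, 81P15, 81S22, 82C44
\end{abstract}

\section{Introduction}

When a finite-dimensional quantum system is measured repeatedly, the outcomes form a stochastic process with marginals
\[
 p^{(n)}(a_1,\dotsc,a_n)=\tr[(\psi_{n,a_n}\circ\dotsb\circ\psi_{1,a_1})(\rho)].
\]
Here $\rho$ is the initial state, and the completely positive maps $(\psi_{j,a})_a$ make up the instrument used at time~$j$. This paper concerns the large deviations of the sums
\[
 \Sigma_n=f_1(a_1)+\dotsb+f_n(a_n)
\]
in the quenched regime: the instruments and the functions $f_j$ are sampled from a stationary ergodic process, whose realization is then held fixed.

For a single instrument, large deviation principles are known under irreducibility conditions~\cite{vHG15,CP15,CJPS19}. Carbone, Girotti and Melchor Hernandez~\cite{CGM21} covered channels with a faithful invariant state. In the presence of a transient subspace they obtained upper and lower bounds, but not a full principle. For classical Markov chains the reducible case is understood~\cite{Di93,DS05,Da25}, and quenched principles go back to~\cite{Se94}. For random instruments, annealed results in a Markovian environment are found in~\cite{BJP22}.

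The closest work is that of Raqu\'epas and Schenker~\cite{RS24}. Building on~\cite{MS22,PS23}, they proved the quenched principle in a general ergodic environment. They assume that each channel is irreducible, that some products of channels are positivity improving, and two integrability conditions. Other recent work on disordered measurements has dealt with ergodic theorems and Gaussian fluctuations~\cite{EMP25,Pa26,HP26}, and with reducibility and periodicity~\cite{ES24,ES26}.

Our purpose is to show that no assumption on the instruments is needed. We allow vector-valued observables and all initial states, and we identify the rate function. To our knowledge, the result is new even without disorder. The argument of~\cite{RS24} rests on differentiability of the top Lyapunov exponent of the deformed channels. In our setting this exponent need not be differentiable, and it does not determine the rate function. We instead follow the state through the random invariant subspaces of the process.

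\paragraph*{Organization of the paper} Section~\ref{sec:setup} states the main theorem and its corollaries, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:EP} treats entropy production, with the proof given in Section~\ref{sec:EP-proofs}. Appendix~\ref{app} contains three general lemmas.

\section{Setup and main result}
\label{sec:setup}

Throughout, $\theta$ is an invertible, ergodic, measure-preserving transformation of a complete probability space $(\Omega,\pp)$, and $\cA$ is a finite or countable set of outcomes. We write $\bS$ for the set of density matrices on $\cc^d$ and $\bS^\circ$ for the subset of positive definite ones. Linear maps on $\cB(\cc^d)$ carry the operator norm induced by the trace norm.

A \emph{random instrument} is a measurable family $(\psi_{\omega,a})_{a\in\cA}$ of completely positive maps on $\cB(\cc^d)$ such that $\varphi_\omega:=\sum_a\psi_{\omega,a}$ preserves the trace. For $\rho\in\bS$, the law $p_{\omega,\rho}$ of the outcomes is the measure on $\cA^\nn$ with marginals
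\[
 p^{(n)}_{\omega,\rho}(w)=\tr[(\psi_{\theta^{n-1}\omega,a_n}\circ\dotsb\circ\psi_{\omega,a_1})(\rho)],\qquad w=(a_1,\dotsc,a_n).
\]
Given a measurable observable $f_\omega:\cA\to\rr^k$ and $\alpha\in\rr^k$, we set\footnote{The sign of $\alpha$ is opposite to that in~\cite{RS24}. With our sign, Legendre transforms give rate functions without a reflection $s\mapsto-s$.}
\[
 \Sigma_{\omega,n}(w)=\sum_{j=1}^nf_{\theta^{j-1}\omega}(a_j),\qquad
 \varphi^{(\alpha)}_\omega=\sum_{a\in\cA}\Exp{\alpha\cdot f_\omega(a)}\psi_{\omega,a}.
\]
Our only hypothesis is the following.
\begin{description}
\item[(H)] For every $\alpha\in\rr^k$, the function $\omega\mapsto\log^+\|\varphi^{(\alpha)}_\omega\|$ is integrable.
\end{description}
It holds whenever $F_\omega:=\sup_a|f_\omega(a)|$ is integrable, and so for every instrument if $f$ is bounded. For comparison, the theorem of~\cite{RS24} takes $k=1$ and $\cA$ finite, and assumes that every $\varphi_\omega$ is irreducible and that:
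\begin{description}
\item[(A1)] $\log\inf_{X\in\bS}\|\varphi^*_\omega(X)\|_1$ is integrable;
\item[(A2)] for some $N_0$, the map $\varphi_{\theta^{N_0-1}\omega}\circ\dotsb\circ\varphi_\omega$ sends $\bS$ into $\bS^\circ$ with positive probability;
\item[(A3)] $F$ has exponential moments of all orders.
\end{description}

To describe the rate function we need some vocabulary. An \emph{invariant subspace} is a family $K=(K_\omega)$ of subspaces of $\cc^d$, with measurable orthogonal projections $P^K_\omega$, such that $\ran\varphi_\omega(P^K_\omega)\subseteq K_{\theta\omega}$ almost surely. Up to a shift of the index, the $P^K$ are the reducing projections of~\cite{ES24}. Equalities and inclusions of invariant subspaces are meant almost surely. Thus $K\subsetneq L$ means that $K\subseteq L$ and $\pp\{K_\omega\ne L_\omega\}>0$.

For invariant subspaces $K\subseteq L$, put $P_\omega=P^L_\omega-P^K_\omega$ and consider the compressed maps
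\begin{equation}
\label{eq:compressed}
 \varphi^{(\alpha)}_{L/K,\omega}(X)=P_{\theta\omega}\,\varphi^{(\alpha)}_\omega(P_\omega XP_\omega)\,P_{\theta\omega}.
\end{equation}
Their top Lyapunov exponent
\[
 \lambda_{L/K}(\alpha)=\lim_{n\to\infty}\frac1n\log\big\|\varphi^{(\alpha)}_{L/K,\theta^{n-1}\omega}\circ\dotsb\circ\varphi^{(\alpha)}_{L/K,\omega}\big\|\in[-\infty,\infty)
\]
exists and is almost surely constant under (H). We write $\lambda$ for $\lambda_{\cc^d/0}$. We call $L/K$ \emph{negligible} if $\lambda_{L/K}(0)=-\infty$, a property that does not involve $f$. If $L/K$ is not negligible, then $\lambda_{L/K}$ is a finite convex function (Lemma~\ref{lem:growth}).

An invariant subspace $K$ is \emph{prime} if there is a least invariant subspace $K^+\supsetneq K$ and $K^+/K$ is not negligible. A \emph{chain} is a nonempty sequence $c=(K_1\subsetneq\dotsb\subsetneq K_m)$ of prime subspaces. We attach to it
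\[
 K^c=K_m,\qquad \Lambda_c=\max_{1\le i\le m}\lambda_{K_i^+/K_i},\qquad
 \Lambda_c^*(s)=\sup_{\alpha\in\rr^k}\big(\alpha\cdot s-\Lambda_c(\alpha)\big).
\]

\begin{theorem}
\label{thm:main}
There is a family $\fC$ of at most $2^{d-1}$ chains, depending only on $\omega\mapsto\varphi_\omega$, with the following property. If \textnormal{(H)} holds, then for almost all $\omega$, every $\rho\in\bS$ and every Borel set $B\subseteq\rr^k$,
\begin{align*}
 -\inf_{\operatorname{int}B}I_{\omega,\rho}
 &\le\liminf_{n\to\infty}\frac1n\log p^{(n)}_{\omega,\rho}\Big\{\frac1n\Sigma_{\omega,n}\in B\Big\}\\
 &\le\limsup_{n\to\infty}\frac1n\log p^{(n)}_{\omega,\rho}\Big\{\frac1n\Sigma_{\omega,n}\in B\Big\}
 \le-\inf_{\operatorname{cl}B}I_{\omega,\rho},
\end{align*}
with the good rate function
\begin{equation}
\label{eq:rate}
 I_{\omega,\rho}=\min\big\{\Lambda_c^*\ :\ c\in\fC,\ \ran\rho\not\subseteq K^c_\omega\big\}.
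\end{equation}
For $\rho\in\bS^\circ$, this is the nonrandom function $I=\min_{c\in\fC}\Lambda_c^*$, whose closed convex hull is $\lambda^*$.
\end{theorem}

The first corollary contains the theorem of~\cite{RS24}. It shows that (A1) and the irreducibility of the individual channels can be dropped there, and that (A2) and (A3) can be weakened.

\begin{corollary}
\label{cor:convex}
Assume \textnormal{(H)} and the condition
\begin{description}
\item[(I)] $\cc^d/K$ is negligible for every invariant subspace $K\neq0$.
\end{description}
Then $I_{\omega,\rho}=\lambda^*$ for almost all $\omega$ and all $\rho\in\bS$. Condition \textnormal{(I)} follows from \textnormal{(A2)}. It also holds if the process is irreducible in the sense of~\cite{ES24}, that is, if $0$ and $\cc^d$ are its only invariant subspaces.
\end{corollary}

The second corollary is a process-level principle for every random instrument with finitely many outcomes.

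\begin{corollary}
\label{cor:level3}
Let $\cA$ be finite and let $Y$ be a measurable map from $\Omega$ to a compact metric space $\mathcal Y$. For almost all $\omega$ and every $\rho\in\bS$, the empirical measures
\[
 R_{\omega,n}=\frac1n\sum_{j=0}^{n-1}\delta_{(Y(\theta^j\omega),(a_{j+1},a_{j+2},\dotsc))}
\]
on $\mathcal Y\times\cA^\nn$ satisfy the large deviation principle under $p_{\omega,\rho}$, in the weak topology. For $\rho\in\bS^\circ$, the rate function depends on neither $\omega$ nor $\rho$. Under \textnormal{(I)}, this is true for all $\rho\in\bS$, and the rate function is convex.
\end{corollary}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{description}
\item[Step 1.] Up to a negligible part, a proper invariant subspace is either prime or an intersection of two larger ones. Induction then produces $\fC$ and bounds the law of the outcomes by a sum of terms indexed by chains (Proposition~\ref{prop:upper}).
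\item[Step 2.] For $K$ prime, the lower bound with rate $\lambda_{K^+/K}^*$ holds \emph{uniformly} over the unit vectors of $\cc^d/K$ (Proposition~\ref{prop:uniform}). The difficulty is that other parts of $\cc^d/K$ may grow faster than $K^+/K$ and interfere with it. We handle this by applying Oseledets' theorem to a cocycle in which the Birkhoff average is constrained block by block.
\item[Step 3.] Uniform lower bounds can be concatenated in time, which gives the lower bound with rate $\Lambda_c^*$ for every chain (Proposition~\ref{prop:lower}).
\end{description}

\begin{remark}
For a classical Markov chain without disorder, the prime subspaces correspond to the communicating classes that contain a cycle: $K$ is spanned by the states from which the class cannot be reached. A chain lists classes that can be visited in turn, starting with $K_m^+/K_m$. The function $\Lambda_c^*$ is the cost of dividing the time optimally among them. This is the picture familiar from~\cite{Di93,DS05,Da25}, and prime subspaces are our substitute for communicating classes. Triangularization along invariant subspaces is likewise a classical tool for matrix products~\cite{FK83,FK11}.
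\end{remark}

\begin{remark}
Theorem~\ref{thm:main} extends to instruments $\psi_\omega(\mathrm da)$ on an arbitrary measurable outcome space, with $f$ jointly measurable and $\varphi^{(\alpha)}_\omega=\int\Exp{\alpha\cdot f_\omega}\,\mathrm d\psi_\omega$. Indeed, round each coordinate of $f$ down to $\delta\zz$ and record only the rounded value. This gives a countable instrument with the same channels, hence the same $\fC$. It changes each coordinate of $\frac1n\Sigma_{\omega,n}$ by at most $\delta$, and $\Lambda_c(\alpha)$ by at most $\delta|\alpha|_1$. By duality, each of the two versions of $\Lambda_c^*$, evaluated at $s$, is at least the minimum of the other over $s+[-\delta,\delta]^k$. Since $\Lambda_c^*$ is good, both bounds pass to the limit $\delta=1/j\to0$.
\end{remark}

The next example shows that $\lambda^*$ cannot replace~\eqref{eq:rate}, even when all the assumptions of~\cite{RS24} other than (A2) hold.

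\begin{example}
Let $\theta$ exchange the two points of $\Omega=\{0,1\}$. Take $d=2$ and $\cA=\{1,2\}$, with Kraus operators $V_1=|2\rangle\langle1|$ and $V_2=|1\rangle\langle2|$, and let $f_\omega(a)=(-1)^{\omega+a}$. The channel is irreducible and unital, and (A1) and (A3) hold. The outcomes alternate, so $\frac1n\Sigma_{\omega,n}=(-1)^{\omega+a_1}$. For $\rho\in\bS^\circ$ the rate function is finite only at $\pm1$, whereas $\lambda(\alpha)=|\alpha|$ and $\lambda^*$ vanishes on $[-1,1]$. For $\rho=|1\rangle\langle1|$ the rate function depends on $\omega$.
\end{example}

The second example shows that (H) cannot be restricted to any bounded set of $\alpha$.

\begin{example}
Fix $b>0$. Let $g_t=g(\theta^t\omega)$ be independent with $\pp\{g>x\}=1/x$ for $x\ge1$. Take $d=2$ and three outcomes, with Kraus operators
\[
 V_1=(1-\Exp{-bg})^{1/2}|1\rangle\langle1|,\qquad V_2=\Exp{-bg/2}|2\rangle\langle1|,\qquad V_3=|2\rangle\langle2|.
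\]
Let $f(2)=g$ and $f(1)=f(3)=0$. Then $\|\varphi^{(\alpha)}_\omega\|\le2$ for all $\alpha\le b$. Starting from $|1\rangle\langle1|$, the sum $\Sigma_{\omega,n}$ takes its values in $\{0,g_0,\dotsc,g_{n-1}\}$, and the value $g_t$ has probability at least $(1-\Exp{-b})^n\Exp{-bg_t}$.

Consider the event that some $g_t$ with $t<n$ lies in $[2n,3n]$, and the event that none lies in $(n,4n)$. Both probabilities have positive limits. By Kolmogorov's zero--one law, each event almost surely occurs for infinitely many $n$. The first forces any rate function to be finite somewhere on $[2,3]$. The second then contradicts the lower bound on $(1,4)$. So, almost surely, no large deviation principle holds.
\end{example}

\section{Application to entropy production}
\label{sec:EP}

We use the two-time measurement model of~\cite[\S3]{RS24}; see also~\cite{HJPR18,BJP22}. At each step the system meets a probe in a Gibbs state
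\[
 \xi_\omega=\sum_{\epsilon=1}^{d'}\Exp{-\beta_\omega E_{\omega,\epsilon}}\pi_{\omega,\epsilon}
\]
on $\cc^{d'}$, with $\beta_\omega>0$, energies $E_{\omega,1}<\dotsb<E_{\omega,d'}$ and rank-one projections $\pi_{\omega,\epsilon}$. The two interact through a unitary $U_\omega$, and the energy of the probe is measured before and after. The instrument and the observable are
\begin{align*}
 \psi_{\omega,(\epsilon,\epsilon')}(X)&=\tr_{\cc^{d'}}\big[(\one\otimes\pi_{\omega,\epsilon'})U_\omega(X\otimes\pi_{\omega,\epsilon}\xi_\omega)U_\omega^*\big],\\
 f_\omega(\epsilon,\epsilon')&=\beta_\omega(E_{\omega,\epsilon'}-E_{\omega,\epsilon}),
\end{align*}
so that $\Sigma_{\omega,n}$ is the Clausius entropy change of the probes. Time-reversal invariance is understood as in~\cite{RS24}.
\begin{description}
\item[(TRI)] There are a $\pp$-preserving involution $\sT$ of $\Omega$ and antiunitary involutions $\tau$ of $\cc^d$ and $\tau'$ of $\cc^{d'}$ such that
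\[
 \sT\theta=\theta^{-1}\sT,\qquad(\tau\otimes\tau')U_\omega=U^*_{\sT\omega}(\tau\otimes\tau'),\qquad\tau'\xi_\omega=\xi_{\sT\omega}\tau'.
\]
\end{description}
For a word $w=((\epsilon_1,\epsilon_1'),\dotsc,(\epsilon_n,\epsilon_n'))$, let $\hat w=((\epsilon_n',\epsilon_n),\dotsc,(\epsilon_1',\epsilon_1))$ and $\hat\omega=\sT\theta^{n-1}\omega$. The information-theoretic entropy production is
\[
 \sigma_{\omega,\rho,n}(w)=\log\frac{p^{(n)}_{\omega,\rho}(w)}{p^{(n)}_{\hat\omega,\rho}(\hat w)}.
\]
The following theorem removes irreducibility, (A1) and (A2) from the fluctuation theorem of~\cite{RS24}. No condition on $U_\omega$ remains apart from (TRI).

\begin{theorem}
\label{thm:EP}
Assume \textnormal{(TRI)} and that $\beta_\omega(E_{\omega,d'}-E_{\omega,1})$ is integrable. For almost all $\omega$ and every $\rho\in\bS^\circ$, the sequence $\frac1n\sigma_{\omega,\rho,n}$ satisfies the large deviation principle with the nonrandom rate function $I$ of Theorem~\ref{thm:main}. This function obeys the Gallavotti--Cohen symmetry $I(-s)=I(s)+s$ for all $s\in\rr$.
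\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Notation and preliminary lemmas}

We assume (H) throughout. The columns of the square root of the Choi matrix of $\psi_{\omega,a}$ provide $d^2$ measurable Kraus operators. Adding the Kraus index to the outcome changes neither $\varphi^{(\alpha)}_\omega$ nor the law of $\Sigma_{\omega,n}$. We may therefore suppose that
\[
 \psi_{\omega,a}(X)=V_{\omega,a}XV_{\omega,a}^*,\qquad\sum_aV_{\omega,a}^*V_{\omega,a}=\one.
\]
Invariance of $K$ then means $V_{\omega,a}K_\omega\subseteq K_{\theta\omega}$ for all $a$. For a word $w=(a_1,\dotsc,a_n)$, put $V_{\omega,w}=V_{\theta^{n-1}\omega,a_n}\dotsm V_{\omega,a_1}$. The notations $w_{<t}$, $w_{\le t}$ and $w_{>t}$ stand for the corresponding subwords. All families of subspaces defined below have measurable graphs. Since $\pp$ is complete, their orthogonal projections are measurable, by the measurable projection theorem.

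A \emph{subquotient} is a pair $H=L/K$ of invariant subspaces $K\subseteq L$. We identify it with $H_\omega=L_\omega\ominus K_\omega$, and set $V^H_{\omega,w}=P_{\theta^n\omega}V_{\omega,w}P_\omega$ with $P$ as in~\eqref{eq:compressed}. By invariance, these operators multiply under concatenation of words. They satisfy $\sum_a(V^H_{\omega,a})^*V^H_{\omega,a}\le\one$. A family $E_\omega\subseteq H_\omega$ is invariant under the $V^H_{\omega,a}$ exactly when $K\oplus E$ is an invariant subspace. Let
\[
 M^H_{\omega,n}(\alpha)=\sum_{w\in\cA^n}\Exp{\alpha\cdot\Sigma_{\omega,n}(w)}\|V^H_{\omega,w}\|^2.
\]
We omit the superscript when $H=\cc^d/0$.

\begin{lemma}
\label{lem:growth}
Let $H=L/K$ be a subquotient.
\begin{enumerate}[(i)]
\item For each $\alpha$, $\frac1n\log M^H_{\omega,n}(\alpha)\to\lambda_H(\alpha)$ almost surely. The function $\lambda_H$ is identically $-\infty$ if $H$ is negligible, and is finite and convex otherwise.
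\item If $K\subseteq K'\subseteq L'\subseteq L$, then $\lambda_{L'/K'}\le\lambda_H$. If $\pp\{H_\omega=0\}>0$, then $H$ is negligible.
\item For almost all $\omega$, all $\alpha\in\qq^k$ and all real $\gamma>\lambda_H(\alpha)$,
\[
 M^H_{\theta^t\omega,m}(\alpha)\le\Exp{\gamma m+o(n)}\qquad\text{uniformly in }0\le t\le n\text{ and }m\ge0.
\]
In particular, this quantity is at most $\Exp{o(n)}$ when $m=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $M^H_{\omega,n}(\alpha)$ is submultiplicative, and it lies within a factor $d$ of the norm in the definition of $\lambda_H(\alpha)$. By (H), $\log^+M^H_{\omega,1}(\alpha)$ is integrable. Kingman's theorem and Lemma~\ref{lem:tempered} give the convergence and (iii). H\"older's inequality gives convexity. A convex function $\rr^k\to[-\infty,\infty)$ is either finite everywhere or identically $-\infty$. For (ii), note that $V^{L'/K'}_{\omega,w}$ is a compression of $V^H_{\omega,w}$, and that $M^H_{\omega,n}=0$ once the orbit has visited $\{H_\omega=0\}$.
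\end{proof}

We will also use the following consequence of Birkhoff's theorem. If $\pp(G)>0$, then almost surely the ratio of consecutive visit times of $(\theta^n\omega)_{n\ge0}$ to $G$ tends to $1$.

\subsection{The upper bound}

For an invariant subspace $K$, a vector $x\in\cc^d$ and $w\in\cA^n$, let
\[
 q^K_{\omega,x}(w)=\dist(V_{\omega,w}x,K_{\theta^n\omega})^2=\|V^{\cc^d/K}_{\omega,w}x\|^2.
\]
For a unit vector $x$, we have $q^0_{\omega,x}=p^{(n)}_{\omega,xx^*}$ on $\cA^n$. A \emph{weight} is a nonnegative function $h$ on the set of finite words. At a given $\omega$, we say that $h$ has \emph{growth at most $\Lambda$} if, for every $\alpha\in\qq^k$ and every real $\gamma>\Lambda(\alpha)$,
\[
 \sup_{n\ge0}\ \Exp{-\gamma n}\sum_{w\in\cA^n}\Exp{\alpha\cdot\Sigma_{\omega,n}(w)}h(w)<\infty.
\]
The case $\Lambda\equiv-\infty$ is allowed.

\begin{lemma}
\label{lem:extension}
Let $K\subseteq L$ be invariant. For almost all $\omega$ and all $x$, the following holds. If $q^L_{\omega,x}\le\sum_ih_i$ for a finite nonempty family of weights $h_i$ of growth at most $\Lambda_i$, then $q^K_{\omega,x}\le\sum_ih_i'$ for weights $h_i'$ of growth at most $\max\{\Lambda_i,\lambda_{L/K}\}$.
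\end{lemma}

\begin{proof}
Let $H=L/K$ and $w=(a_1,\dotsc,a_n)$. Denote by $y_t$ and $z_t$ the components of $V_{\omega,w_{\le t}}x$ in $L_{\theta^t\omega}^\perp$ and in $H_{\theta^t\omega}$. Then $\|y_t\|^2=q^L_{\omega,x}(w_{\le t})$ and $q^K_{\omega,x}(w)=\|y_n\|^2+\|z_n\|^2$. By invariance of $K$,
\[
 z_t=V^H_{\theta^{t-1}\omega,a_t}z_{t-1}+P_{\theta^t\omega}V_{\theta^{t-1}\omega,a_t}y_{t-1}.
\]
Iterating expresses $z_n$ as a sum of $n+1$ terms. By the Cauchy--Schwarz inequality, $q^K_{\omega,x}\le\sum_ih_i'$ with
\[
 h_i'(w)=h_i(w)+(n+1)\Big(\|V^H_{\omega,w}\|^2\|x\|^2+\sum_{t=1}^n\|V^H_{\theta^t\omega,w_{>t}}\|^2\,\|V_{\theta^{t-1}\omega,a_t}\|^2\,h_i(w_{<t})\Big).
\]
Let $\alpha\in\qq^k$ and $\gamma>\max\{\Lambda_i(\alpha),\lambda_H(\alpha)\}$. Multiply by $\Exp{\alpha\cdot\Sigma_{\omega,n}(w)}$ and sum over $w\in\cA^n$. The term of index $t$ factorizes, and is at most a constant times
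\[
 M^H_{\theta^t\omega,n-t}(\alpha)\,M_{\theta^{t-1}\omega,1}(\alpha)\,\Exp{\gamma(t-1)}\le\Exp{\gamma n+o(n)},
\]
uniformly in $t$, by Lemma~\ref{lem:growth}(iii). The two remaining terms obey the same bound. Since $\gamma$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}
\label{lem:intersection}
Let $L_1,L_2$ be invariant and $K=L_1\cap L_2$. For almost all $\omega$ and all $x$, the following holds. If $q^{L_1}_{\omega,x}+q^{L_2}_{\omega,x}\le\sum_ih_i$ for a finite nonempty family of weights $h_i$ of growth at most $\Lambda_i$, then $q^K_{\omega,x}\le\sum_ih_i'$ for weights $h_i'$ of growth at most $\Lambda_i$.
\end{lemma}

\begin{proof}
For $b$ large enough, the set $G$ of those $\omega$ for which
\[
 \dist(y,K_\omega)^2\le b\big(\dist(y,L_{1,\omega})^2+\dist(y,L_{2,\omega})^2\big)\qquad\text{for all }y\in\cc^d
\]
has positive measure. Let $t=t(n)$ be the last visit to $G$ up to time $n$, so that $n-t=o(n)$. For $w\in\cA^n$ we have $q^K_{\omega,x}(w)\le\|V_{\theta^t\omega,w_{>t}}\|^2q^K_{\omega,x}(w_{\le t})$. We can thus take
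\[
 h_i'(w)=b\,\|V_{\theta^t\omega,w_{>t}}\|^2h_i(w_{\le t}),
\]
and $h_i'=q^K_{\omega,x}$ for the finitely many lengths $n$ that precede the first visit. The growth bound is preserved because $M_{\theta^t\omega,n-t}(\alpha)\le\Exp{o(n)}$.
\end{proof}

For an invariant subspace $K$, define
\[
 \hat K_\omega=\Big\{x\in\cc^d\ :\ \lim_{n\to\infty}\frac1n\log\sum_{w\in\cA^n}q^K_{\omega,x}(w)=-\infty\Big\}.
\]
The sum is a nonnegative quadratic form in $x$, so $\hat K_\omega$ is a subspace. Clearly $\hat K$ is invariant and contains $K$. We call $K$ \emph{saturated} if $\hat K=K$.

\begin{lemma}
\label{lem:structure}
Let $K$ be an invariant subspace.
\begin{enumerate}[(i)]
\item $\hat K/K$ is negligible and $\hat K$ is saturated.
\item If $K$ is saturated and $L\supsetneq K$ is invariant, then $L/K$ is not negligible, and $L_\omega\ne K_\omega$ almost surely.
\item If $K\ne\cc^d$ is saturated, then either $K=L_1\cap L_2$ with invariant $L_1,L_2\supsetneq K$, or $K$ is prime.
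\end{enumerate}
\end{lemma}

\begin{proof}
(i) Summing $q^K_{\omega,x}$ over an orthonormal basis of $\hat K_\omega$ bounds $\|V^{\hat K/K}_{\omega,w}\|^2$, so $\hat K/K$ is negligible. Now apply Lemma~\ref{lem:extension} with $f=0$ and $L=\hat K$. If $q^{\hat K}_{\omega,x}$ has growth $-\infty$, then so does $q^K_{\omega,x}$, and hence $x\in\hat K_\omega$.

(ii) If $L/K$ were negligible, we would have $L\subseteq\hat K=K$. The second assertion follows from Lemma~\ref{lem:growth}(ii).

(iii) Suppose that the first alternative fails. Then the nonempty family $\mathcal L$ of invariant subspaces $L\supsetneq K$ is closed under finite intersections. It therefore contains a decreasing sequence $(L_j)$ along which $\int\dim L_{j,\omega}\,\mathrm d\pp$ tends to its infimum over $\mathcal L$. For almost all $\omega$, the sequence $L_{j,\omega}$ is eventually constant, and by (ii) it never equals $K_\omega$. Hence $K^+=\bigcap_jL_j$ belongs to $\mathcal L$ and attains the infimum. For $L\in\mathcal L$ we have $L\cap K^+\in\mathcal L$, which forces $K^+\subseteq L$. By (ii), $K^+/K$ is not negligible.
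\end{proof}

Part (iii) is a variant of the construction of minimal reducing projections in~\cite{ES24}. Let $r(K)$ be the essential infimum of $d-\dim K_\omega$.

\begin{proposition}
\label{prop:upper}
For each invariant subspace $K$ there is a family $\fC_K$ of at most $\lfloor2^{r(K)-1}\rfloor$ chains, chosen independently of $f$ and made of subspaces containing $K$, with the following property. For almost all $\omega$ and every $x\in\cc^d$,
\begin{equation}
\label{eq:domination}
 q^K_{\omega,x}\le h_0+\sum_{c\in\fC_K\,:\,x\notin K^c_\omega}h_c
\end{equation}
for some weights $h_0$ of growth $-\infty$ and $h_c$ of growth at most $\Lambda_c$.
\end{proposition}

\begin{proof}
We use induction on $r(K)$. We have $r(\hat K)\le r(K)$. By Lemmas~\ref{lem:extension} and~\ref{lem:structure}(i), the statement for $\hat K$ implies the statement for $K$, with the same family. So we may assume that $K$ is saturated. If $K=\cc^d$, take $\fC_K=\emptyset$. Otherwise, Lemma~\ref{lem:structure}(ii) shows that $r(K)\ge1$ and that $r(L)<r(K)$ for every invariant $L\supsetneq K$. We go through the two cases of Lemma~\ref{lem:structure}(iii).

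If $K=L_1\cap L_2$, take $\fC_K=\fC_{L_1}\cup\fC_{L_2}$ and apply Lemma~\ref{lem:intersection}.

If $K$ is prime, let $\fC_K$ consist of the one-term chain $(K)$ and of the chains of $\fC_{K^+}$ with $K$ added as first term. Apply Lemma~\ref{lem:extension} with $L=K^+$. The weight of a chain $c\in\fC_{K^+}$ becomes a weight of growth at most $\max\{\Lambda_c,\lambda_{K^+/K}\}$. This is the exponent of the extended chain, whose last term is still $K^c$. The weight $h_0$ becomes a weight of growth at most $\lambda_{K^+/K}$, which we assign to $(K)$. This is allowed if $x\notin K_\omega$, while $q^K_{\omega,x}=0$ if $x\in K_\omega$.

In both cases, the bound on the number of chains follows from the induction hypothesis. All choices involve only the channels $\varphi_\omega$.
\end{proof}

\subsection{The lower bound}

Let $H$ be a subquotient with $H_\omega\ne0$ almost surely. For $B\subseteq\rr^k$, set
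\[
 \mu^H_{\omega,x,n}(B)=\sum_{w\in\cA^n\,:\,\Sigma_{\omega,n}(w)\in nB}\|V^H_{\omega,w}x\|^2,\qquad
 u^H_{\omega,n}(B)=\min_{x\in H_\omega,\ \|x\|=1}\mu^H_{\omega,x,n}(B).
\]
We use two functions of Ruelle--Lanford type; compare~\cite{CJPS19}. The first is
\[
 \uI^H_{\omega,x}(s)=\sup_{O\ni s\text{ open}}\ \limsup_{n\to\infty}\Big(-\frac1n\log\mu^H_{\omega,x,n}(O)\Big).
\]
It is lower semicontinuous. An inequality $\uI^H_{\omega,x}\le\Lambda^*$ is equivalent to the large deviation lower bound with rate $\Lambda^*$ for the measures $\mu^H_{\omega,x,n}$.

The second is a uniform version. Call a pair $(O,r)$ \emph{attained} if, almost surely, $u^H_{\omega,n}(O)\ge\Exp{-rn}$ for all large $n$. Define the nonrandom function
\[
 J_H(s)=\inf\{r\in\rr\ :\ (O,r)\text{ is attained for every open }O\ni s\}\in[0,\infty].
\]
It is lower semicontinuous, because an open set containing $s$ contains all nearby points. We write $C(s,\delta)=s+(-\delta,\delta)^k$.

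\begin{lemma}
\label{lem:concatenation}
The function $J_H$ is convex. For almost all $\omega$ and all $x$ with $P_\omega x\neq0$, we have $\uI^H_{\omega,x}\le J_H$ and
\begin{equation}
\label{eq:concatenation}
 \uI^H_{\omega,x}(\kappa s_1+(1-\kappa)s_2)\le\kappa\,\uI^H_{\omega,x}(s_1)+(1-\kappa)J_H(s_2)
\end{equation}
for all $s_1,s_2\in\rr^k$ and $0<\kappa<1$.
\end{lemma}

\begin{proof}
Consider the countably many attained pairs $(C,r)$ in which $C$ is an open cube with rational vertices and $r$ is rational. They give $\uI^H_{\omega,x}\le J_H$ at once. For each such pair, choose $n_0$ so that
\begin{equation}
\label{eq:good-set}
 G=\{\omega\ :\ u^H_{\omega,n}(C)\ge\Exp{-rn}\text{ for all }n\ge n_0\}
\end{equation}
has positive measure. Fix $\omega$ whose orbit visits each of these sets with positive frequency.

Let $O$ be an open set containing $\kappa s_1+(1-\kappa)s_2$, and let $r>J_H(s_2)$ be rational. Choose rational open cubes $C_1\ni s_1$ and $C\ni s_2$ with $\kappa\operatorname{cl}C_1+(1-\kappa)\operatorname{cl}C\subseteq O$. The pair $(C,r)$ is attained. There are times $t=t(n)$ with $t/n\to\kappa$ and $\theta^t\omega\in G$. Splitting words at time $t$ gives
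\[
 \mu^H_{\omega,x,n}(O)\ge u^H_{\theta^t\omega,n-t}(C)\,\mu^H_{\omega,x,t}(C_1)\ge\Exp{-r(n-t)}\mu^H_{\omega,x,t}(C_1)
\]
for all $n$ beyond a threshold that does not depend on $x$. This proves~\eqref{eq:concatenation}. Minimizing over unit vectors gives $u^H_{\omega,n}(O)\ge\Exp{-r(n-t)}u^H_{\omega,t}(C_1)$, which proves that $J_H$ is convex.
\end{proof}

In the next two statements, $K$ is prime, $H=\cc^d/K$ and $S=K^+/K$. Thus $S_\omega\subseteq H_\omega$, and $V^H$ agrees with $V^S$ on $S$. By Lemma~\ref{lem:growth}, $\lambda_S$ is finite and $S_\omega\ne0$ almost surely. Primality says that
\begin{equation}
\label{eq:prime}
 \text{every nonzero invariant subspace of $H$ contains $S$.}
\end{equation}

\begin{lemma}
\label{lem:simple}
We have $J_S\le\lambda_S^*$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a point at which $\lambda_S$ is differentiable, and let $s=\nabla\lambda_S(\alpha)$. For $x\in S_\omega$, put
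\[
 Q_{\omega,n}(x)=\sum_{w\in\cA^n}\Exp{\alpha\cdot\Sigma_{\omega,n}(w)}\|V^S_{\omega,w}x\|^2.
\]
Let $E_\omega$ be the subspace of those $x\in S_\omega$ with $\limsup_n\frac1n\log Q_{\omega,n}(x)<\lambda_S(\alpha)$. It is invariant, because
\[
 Q_{\omega,n+1}(x)\ge\Exp{\alpha\cdot f_\omega(a)}Q_{\theta\omega,n}(V^S_{\omega,a}x).
\]
It differs from $S$, because the sum of $Q_{\omega,n}$ over an orthonormal basis of $S_\omega$ is at least $M^S_{\omega,n}(\alpha)$. By~\eqref{eq:prime}, $E=0$. Apply Lemma~\ref{lem:oseledets} to the maps $\varphi^{(\alpha)}_{S,\omega}$ and the set $\{xx^*:x\in S_\omega,\ \|x\|=1\}$. Almost surely, for every $\varepsilon>0$ and all large $n$,
\begin{equation}
\label{eq:tilted}
 Q_{\omega,n}(x)\ge\Exp{n(\lambda_S(\alpha)-\varepsilon)}\qquad\text{for all unit vectors }x\in S_\omega.
\end{equation}

Fix $\delta>0$, and let $e_1,\dotsc,e_k$ be the standard basis of $\rr^k$. For $\eta>0$, the words with $\Sigma_{\omega,n}(w)\notin nC(s,\delta)$ contribute to $Q_{\omega,n}(x)$ at most
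\[
 \sum_{i=1}^k\sum_\pm\Exp{-n\eta(\delta\pm s_i)}M^S_{\omega,n}(\alpha\pm\eta e_i).
\]
The exponential rate of this sum is $\lambda_S(\alpha)-\eta\delta+o(\eta)$, which is less than $\lambda_S(\alpha)$ for small $\eta$. So, for small $\varepsilon$ and large $n$, the remaining words account for at least half of the right-hand side of~\eqref{eq:tilted}. Hence
\[
 u^S_{\omega,n}(C(s,\delta))\ge\tfrac12\exp\big[n\big(\lambda_S(\alpha)-\varepsilon-\alpha\cdot s-\delta|\alpha|_1\big)\big].
\]
Therefore $J_S(s)\le\alpha\cdot s-\lambda_S(\alpha)$. For any $\beta\in\rr^k$, it follows that
\[
 J_S^*(\beta)\ge\beta\cdot s-J_S(s)\ge\lambda_S(\alpha)+(\beta-\alpha)\cdot\nabla\lambda_S(\alpha).
\]
A finite convex function is locally Lipschitz and is differentiable on a dense set. Letting $\alpha\to\beta$, we get $J_S^*\ge\lambda_S$. Since $J_S$ is proper, convex and lower semicontinuous, $J_S=J_S^{**}\le\lambda_S^*$.
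\end{proof}

\begin{proposition}
\label{prop:uniform}
We have $J_H\le\lambda_S^*$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:simple}, it is enough to show that $J_H\le J_S$. Fix $s\in\rr^k$, a real $r>J_S(s)$ and $\delta>0$, and let $C=C(s,\delta)$. Choose $n_0\ge1$ such that the set $G$ defined as in~\eqref{eq:good-set}, with $S$ in place of $H$, has positive measure.

\emph{A constrained cocycle.} For $\omega\in G$, let $t_j(\omega)$ be the time of the $(jn_0)$-th return to $G$. The map $T\omega=\theta^{t_1(\omega)}\omega$ is a power of the first-return map, so it preserves $\pp(\,\cdot\,|G)$. By Birkhoff's theorem, $t_j/j\to\bar t:=n_0/\pp(G)$ almost surely. Define
\[
 \Psi_\omega(X)=\sum_{w\in\cA^{t_1}\,:\,\Sigma_{\omega,t_1}(w)\in t_1C}V^H_{\omega,w}X(V^H_{\omega,w})^*,\qquad
 \Psi^{[j]}_\omega=\Psi_{T^{j-1}\omega}\circ\dotsb\circ\Psi_\omega.
\]
These maps are positive and have norm at most $1$. Since $C$ is convex, every word that occurs in $\Psi^{[j]}_\omega$ has its sum in $t_jC$. Since $t_1\ge n_0$ and $S$ is invariant, the definition of $G$ gives
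\[
 \tr\Psi^{[j]}_\omega(xx^*)\ge\Exp{-rt_j}\|x\|^2\qquad\text{for }x\in S_\omega.
\]
Consequently, for almost all $\omega\in G$, the subspace
\[
 W_\omega=\Big\{x\in H_\omega\ :\ \limsup_{j\to\infty}\frac1j\log\tr\Psi^{[j]}_\omega(xx^*)<-r\bar t\Big\}
\]
meets $S_\omega$ only at $0$.

\emph{Every nonzero vector can leave $W$.} For $\omega\in\Omega$, let
\[
 E_\omega=\big\{x\in H_\omega\ :\ V^H_{\omega,v}x\in W_{\theta^m\omega}\text{ for all $m\ge0$ with $\theta^m\omega\in G$ and all }v\in\cA^m\big\}.
\]
This is an invariant subspace of $H$. On $G$ it is contained in $W_\omega$, so it does not contain $S$. By~\eqref{eq:prime}, $E=0$.

Fix a typical $\omega$. For each unit vector $x\in H_\omega$ there are $m$ and $v\in\cA^m$ with $\theta^m\omega\in G$ and $V^H_{\omega,v}x\notin W_{\theta^m\omega}$. This is an open condition on $x$. The unit sphere of $H_\omega$ is therefore covered by finitely many compact subsets, on each of which a single pair $(m,v)$ works. Let $\mathcal X$ be one of them, and put $N_j=m+t_j(\theta^m\omega)$, so that $N_j/j\to\bar t$. Apply Lemma~\ref{lem:oseledets} to $(T,\Psi)$ at the point $\theta^m\omega$, with the compact set $\{yy^*:y\in V^H_{\omega,v}\mathcal X\}$. For every $\varepsilon>0$ and all large $j$, we obtain
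\begin{equation}
\label{eq:along-Nj}
 \mu^H_{\omega,x,N_j}(C(s,2\delta))\ge\tr\Psi^{[j]}_{\theta^m\omega}\big(V^H_{\omega,v}xx^*(V^H_{\omega,v})^*\big)\ge\Exp{-(r+\varepsilon)N_j}
 \qquad\text{for all }x\in\mathcal X.
\end{equation}
The first inequality holds because the fixed prefix $v$ changes the sum by a bounded amount.

\emph{Passing to all times.} Given $n$, let $N$ be the first $N_j\ge n$, so that $N-n=o(n)$. Let $n$ be large and consider a word of length $N$ whose sum lies in $NC(s,2\delta)$. Either the sum over its first $n$ letters lies in $nC(s,4\delta)$, or some coordinate of the sum over the other letters has modulus at least $\delta n$. Using $\sum_a(V^H_{\omega,a})^*V^H_{\omega,a}\le\one$, we find, for each $b\in\nn$ and each unit vector $x$,
\[
 \mu^H_{\omega,x,N}(C(s,2\delta))\le\mu^H_{\omega,x,n}(C(s,4\delta))+\Exp{-b\delta n}\sum_{i=1}^k\sum_\pm M^H_{\theta^n\omega,N-n}(\pm be_i).
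\]
By Lemma~\ref{lem:growth}(iii), the last term is at most $\Exp{-b\delta n+o(n)}$. Take $b\delta>r+2\varepsilon$ and use~\eqref{eq:along-Nj}. Then $\mu^H_{\omega,x,n}(C(s,4\delta))\ge\Exp{-(r+2\varepsilon)n}$ for all large $n$, uniformly in $x\in\mathcal X$. There are finitely many sets $\mathcal X$, so the pair $(C(s,4\delta),r+2\varepsilon)$ is attained for $H$. Since $\delta$ and $\varepsilon$ are arbitrary, $J_H(s)\le r$.
\end{proof}

\begin{proposition}
\label{prop:lower}
Let $c$ be any chain. For almost all $\omega$ and every $x\notin K^c_\omega$, we have $\uI^{\cc^d/0}_{\omega,x}\le\Lambda_c^*$.
\end{proposition}

\begin{proof}
Let $c=(K_1\subsetneq\dotsb\subsetneq K_m)$, and abbreviate
\[
 \lambda_i=\lambda_{K_i^+/K_i},\qquad\Lambda_i=\max_{j\ge i}\lambda_j,\qquad\uI_i=\uI^{\cc^d/K_i}_{\omega,x}.
\]
Passing to a further quotient decreases norms, so $\uI^{\cc^d/0}_{\omega,x}\le\uI_1\le\dotsb\le\uI_m$. The vector $x$ lies in no $K_{i,\omega}$. Lemma~\ref{lem:concatenation} and Proposition~\ref{prop:uniform} therefore give $\uI_i\le\lambda_i^*$ for all $i$.

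We prove $\uI_i\le\Lambda_i^*$ by downward induction, the case $i=m$ being known. If $\uI_{i+1}\le\Lambda_{i+1}^*$, then~\eqref{eq:concatenation} yields
\[
 \uI_i(\kappa s_1+(1-\kappa)s_2)\le\kappa\Lambda_{i+1}^*(s_1)+(1-\kappa)\lambda_i^*(s_2).
\]
The bounds already obtained cover the endpoints $\kappa=0$ and $\kappa=1$. Thus $\uI_i$ lies below the convex hull of $\min\{\Lambda_{i+1}^*,\lambda_i^*\}$. Being lower semicontinuous, it lies below the closure of that hull. This closure is $(\max\{\Lambda_{i+1},\lambda_i\})^*=\Lambda_i^*$, by~\cite[Theorems~5.6 and~16.5]{Ro70}.
\end{proof}

\subsection{Conclusion and proofs of the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\fC=\fC_0$ from Proposition~\ref{prop:upper}, and fix $\omega$ outside the null sets of that proposition and of Proposition~\ref{prop:lower} for $c\in\fC$. Each $\Lambda_c$ is finite with $\Lambda_c(0)\le0$, so $\Lambda_c^*$ is a good rate function.

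Let $\rho=xx^*$ be pure. The upper bound follows from~\eqref{eq:domination}, by Lemma~\ref{lem:chebyshev} applied to each $h_c$; the total mass of $h_0$ decays superexponentially. The lower bound is Proposition~\ref{prop:lower}. The minimum in~\eqref{eq:rate} is over a nonempty set, because $q^0_{\omega,x}$ has total mass $1$ on each $\cA^n$.

A general $\rho$ is a finite convex combination of pure states $x_ix_i^*$, with positive coefficients and with the $x_i$ spanning $\ran\rho$. The principle then holds with the minimum of the corresponding rate functions, which is~\eqref{eq:rate}.

Finally, $K^c_\omega\ne\cc^d$ almost surely by Lemma~\ref{lem:growth}(ii), so $I_{\omega,\rho}=I$ for $\rho\in\bS^\circ$. The same lemma gives $\max_c\Lambda_c\le\lambda$. Summing~\eqref{eq:domination} over an orthonormal basis gives the reverse inequality on $\qq^k$, and hence everywhere by continuity. Thus $I^*=\max_c\Lambda_c=\lambda$ and $I^{**}=\lambda^*$.
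\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Under (I), Lemma~\ref{lem:growth}(ii) shows that no nonzero invariant subspace is prime. So $\fC$ consists of the single chain $c=(0)$, and $\Lambda_c=\lambda$. This proves the first assertion. An irreducible process satisfies (I) trivially.

Now assume (A2), and let $K\ne0$ be invariant. Since $\varphi_\omega$ preserves the trace, $K_\omega\ne0$ implies $K_{\theta\omega}\ne0$. By ergodicity, $K_\omega\ne0$ almost surely. On the event in (A2), invariance then forces $K_{\theta^{N_0}\omega}=\cc^d$. By Lemma~\ref{lem:growth}(ii), $\cc^d/K$ is negligible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level3}]
Choose a dense sequence $(g_i)$ in $C(\mathcal Y\times\cA^\nn)$, each term depending on finitely many letters. The map $\nu\mapsto(\nu(g_i))_i$ embeds the compact space of probability measures as a closed subset of $\rr^\nn$. By the Dawson--G\"artner theorem and restriction to a closed set~\cite[Theorem~4.6.1 and Lemma~4.1.5]{DZ}, it suffices to prove the assertions for $R_{\omega,n}(g)$, where $g=(g_1,\dotsc,g_k)$ and $k$ is arbitrary. The process-level rate function is then the supremum of these finite-dimensional ones.

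Suppose that $g$ depends on the first $\ell$ letters. We store the last $\ell$ outcomes in a classical register. On $\cc^d\otimes\cc^{\cA^\ell}$, take outcomes $(b,a)\in\cA^\ell\times\cA$, put $b'=(b_2,\dotsc,b_\ell,a)$, and define
\[
 \tilde V_{\omega,(b,a)}=V_{\omega,a}\otimes|b'\rangle\langle b|,\qquad
 \tilde f_\omega(b,a)=g\big(Y(\theta^{1-\ell}\omega),b'\big).
\]
Start from $\rho\otimes|\cA|^{-\ell}\one$, which is faithful when $\rho$ is. The $a$-components of the outcomes have law $p_{\omega,\rho}$. The Birkhoff sum of $\tilde f$ differs from $nR_{\omega,n}(g)$ by at most $2\ell\|g\|_\infty$. Since $\tilde f$ is bounded, Theorem~\ref{thm:main} gives the first two assertions.

For the last one, by Corollary~\ref{cor:convex}, it is enough to check that the enlarged instrument inherits (I). Let $\tilde K\ne0$ be one of its invariant subspaces. Let $K_\omega$ be the span of the components $y_b$ of the vectors $\sum_by_b\otimes|b\rangle\in\tilde K_\omega$. Then $K$ is a nonzero invariant subspace of the original instrument. Moreover, $V_{\omega,b}x\otimes|b\rangle\in\tilde K_{\theta^\ell\omega}$ for all $x\in K_\omega$ and $b\in\cA^\ell$.

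A nonzero product of $n+\ell$ enlarged Kraus operators is determined by the initial register $b_0\in\cA^\ell$, a word $w\in\cA^n$ and a final word $b\in\cA^\ell$. By the preceding observation, its norm on the quotient by $\tilde K$ is at most $\|V^{\cc^d/K}_{\omega,w}\|$. The sum of the squares of these norms is therefore at most $|\cA|^{2\ell}M^{\cc^d/K}_{\omega,n}(0)$. So the quotient by $\tilde K$ is negligible.
\end{proof}

\section{Proofs for Section~\ref{sec:EP}}
\label{sec:EP-proofs}

We first recall the reversal identity, following the computations in~\cite{HJPR18,RS24}. Let $v_{\omega,\epsilon}$ be a unit vector in the range of $\pi_{\omega,\epsilon}$. The map $\psi_{\omega,(\epsilon,\epsilon')}$ has the single Kraus operator
\[
 V_{\omega,(\epsilon,\epsilon')}=\Exp{-\beta_\omega E_{\omega,\epsilon}/2}\,(\one\otimes\langle v_{\omega,\epsilon'}|)\,U_\omega\,(\one\otimes|v_{\omega,\epsilon}\rangle).
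\]
By (TRI), $\xi_{\sT\omega}$ and $\xi_\omega$ have the same eigenvalues, and $v_{\sT\omega,\epsilon}$ equals $\tau'v_{\omega,\epsilon}$ up to a phase. Also, $U_{\sT\omega}=(\tau\otimes\tau')U_\omega^*(\tau\otimes\tau')$. Hence $f_{\sT\omega}(\epsilon',\epsilon)=-f_\omega(\epsilon,\epsilon')$ and, up to a phase,
\[
 V_{\sT\omega,(\epsilon',\epsilon)}=\Exp{-f_\omega(\epsilon,\epsilon')/2}\,\tau V^*_{\omega,(\epsilon,\epsilon')}\tau.
\]
Since $\theta^j\hat\omega=\sT\theta^{n-1-j}\omega$, we get $V_{\hat\omega,\hat w}=\Exp{-\Sigma_{\omega,n}(w)/2}\tau V_{\omega,w}^*\tau$, again up to a phase. For $\rho_*=\one/d$, this gives
\begin{equation}
\label{eq:reversal}
 p^{(n)}_{\hat\omega,\rho_*}(\hat w)=\Exp{-\Sigma_{\omega,n}(w)}p^{(n)}_{\omega,\rho_*}(w),\qquad
 \Sigma_{\hat\omega,n}(\hat w)=-\Sigma_{\omega,n}(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:EP}]
The integrability assumption implies (H). For $\rho\in\bS^\circ$ we have $d\|\rho^{-1}\|^{-1}\rho_*\le\rho\le d\rho_*$. By~\eqref{eq:reversal}, it follows that $|\sigma_{\omega,\rho,n}-\Sigma_{\omega,n}|\le\log\|\rho^{-1}\|$ on words of positive probability. The large deviation principle thus follows from Theorem~\ref{thm:main}.

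As $I$ may be nonconvex, we prove the symmetry directly rather than by Legendre duality. For $B=(s-\delta,s+\delta)$, the identities~\eqref{eq:reversal} give
\[
 \frac1n\log p^{(n)}_{\hat\omega,\rho_*}\Big\{\frac1n\Sigma_{\hat\omega,n}\in-B\Big\}
 \ge-s-\delta+\frac1n\log p^{(n)}_{\omega,\rho_*}\Big\{\frac1n\Sigma_{\omega,n}\in B\Big\}.
\]
For each $n$, the map $\omega\mapsto\hat\omega$ preserves $\pp$. The bounds of Theorem~\ref{thm:main} therefore apply to both sides in probability, with the same nonrandom $I$. Hence $\inf_{-\operatorname{cl}B}I\le I(s)+s+\delta$. Letting $\delta\to0$ and using lower semicontinuity, we find $I(-s)\le I(s)+s$. Replacing $s$ by $-s$ gives the opposite inequality.
\end{proof}

\appendix
\section{Abstract ergodic and large-deviation results}
\label{app}

The following lemmas are standard, or close to standard. We prove them in the form used above.

\subsection{Submultiplicative bounds from a moving origin}

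\begin{lemma}
\label{lem:tempered}
Let $M_n:\Omega\to[0,\infty)$ be measurable, with $M_0=1$, $M_{n+m}\le M_n\cdot(M_m\circ\theta^n)$ and $\log^+M_1$ integrable. Let $\gamma$ be a real number greater than the almost sure limit of $\frac1n\log M_n$. Then there is a measurable $D\ge0$ such that, almost surely, $M_m\le\Exp{\gamma m+D}$ for all $m$ and $D(\theta^t\omega)=o(t)$.
\end{lemma}

\begin{proof}
The function $D=\sup_{m\ge0}(\log M_m-\gamma m)$ is almost surely finite, and
\[
 D-D\circ\theta\le\log^+M_1+|\gamma|.
\]
So $D-D\circ\theta$ has an integrable positive part. By Birkhoff's theorem, $\frac1t(D-D\circ\theta^t)$ converges almost surely in $[-\infty,\infty)$. It tends to $0$ in probability, because $\theta$ preserves $\pp$. The almost sure limit is therefore $0$.
\end{proof}

\subsection{Uniform growth on compact sets}

We use Oseledets' theorem in the following form~\cite[Theorem~1.6]{Ru79}. Let $T$ preserve a probability measure, not necessarily ergodic. Let $A_\omega$ be measurable real square matrices, not necessarily invertible, with $\log^+\|A_\omega\|$ integrable, and put $A^{[j]}=A_{T^{j-1}\omega}\dotsm A_\omega$. Then, almost surely, $((A^{[j]})^*A^{[j]})^{1/2j}$ converges to a matrix $\Gamma_\omega$. Moreover, for each $X\ne0$, $\|A^{[j]}X\|^{1/j}$ converges to the largest eigenvalue of $\Gamma_\omega$ in whose eigenspace $X$ has a nonzero component.

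\begin{lemma}
\label{lem:oseledets}
Let $T$ be as above, and let $\Psi_\omega$ be measurable positive maps on $\cB(\cc^d)$ with $\log^+\|\Psi_\omega\|$ integrable. For almost all $\omega$, the following holds for every $\gamma\in\rr$ and every compact set $\mathcal X$ of positive semidefinite matrices. If
\[
 \limsup_{j\to\infty}\frac1j\log\tr\Psi^{[j]}_\omega(X)\ge\gamma\qquad\text{for each }X\in\mathcal X,
\]
then
\[
 \liminf_{j\to\infty}\frac1j\log\min_{X\in\mathcal X}\tr\Psi^{[j]}_\omega(X)\ge\gamma.
\]
\end{lemma}

\begin{proof}
Let $A_\omega$ be the restriction of $\Psi_\omega$ to the real space of Hermitian matrices, with the Hilbert--Schmidt norm. On positive semidefinite matrices, this norm is comparable to the trace. Choose $\gamma'<\gamma$ such that $\Exp{\gamma'}$ is not an eigenvalue of $\Gamma_\omega$. Let $\Pi$ and $\Pi_j$ be the spectral projections of $\Gamma_\omega$ and of $((A^{[j]})^*A^{[j]})^{1/2j}$ for the interval $(\Exp{\gamma'},\infty)$. Then $\Pi_j\to\Pi$.

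By hypothesis, $\Pi X\ne0$ for all $X\in\mathcal X$. By compactness, $\|\Pi_jX\|$ is bounded away from $0$ on $\mathcal X$, uniformly for large $j$. Since $\|A^{[j]}X\|\ge\Exp{j\gamma'}\|\Pi_jX\|$, the result follows on letting $\gamma'\uparrow\gamma$.
\end{proof}

\subsection{The Chebyshev upper bound}

\begin{lemma}
\label{lem:chebyshev}
Let $\nu_n$ be finite measures on $\rr^k$ and let $\Lambda:\rr^k\to\rr$ be convex. Suppose that
\[
 \limsup_{n\to\infty}\frac1n\log\int\Exp{n\alpha\cdot s}\,\mathrm d\nu_n(s)\le\Lambda(\alpha)\qquad\text{for all }\alpha\in\qq^k.
\]
Then $\limsup_n\frac1n\log\nu_n(B)\le-\inf_B\Lambda^*$ for every closed set $B$.
\end{lemma}

\begin{proof}
Let $b<\Lambda^*(s)$. Since $\Lambda$ is continuous, some rational $\alpha$ satisfies $\alpha\cdot s-\Lambda(\alpha)>b$. By Chebyshev's inequality, a neighbourhood of $s$ has measure at most $\Exp{-bn}$ for large $n$. A finite cover gives the bound for compact $B$. The choices $\alpha=\pm e_i$ give exponential tightness, which extends the bound to closed $B$.
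\end{proof}

\end{document}
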